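# Truthful Budgeted Auctions with Multi-Dimensional Private Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give prior-free truthful mechanisms with constant approximation ratios for bidders whose budgets and multi-dimensional valuations are all private. No large-market assumption is made. The benchmark is the optimal liquid welfare, which is the revenue of a seller who knows everything.

For profit maximizers we give a budget-respecting analogue of VCG. It allows arbitrary valuations and arbitrary downward-closed constraints, is truthful in expectation, and has approximation ratio 31/16 for liquid welfare.

For value maximizers with private budgets and return-on-spend targets, we give a universally truthful mechanism whose expected revenue is at least 1/34 of the benchmark. It applies to linear valuations over any polymatroid, and in particular to sponsored search with many keywords, many slots and a separate private value for each keyword. For additive bidders and several goods, constant ratios were previously known only with public valuations or under assumptions on the market.

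## 1. Introduction

Feldman, Muthukrishnan, Nikolova and Pál [10] gave a truthful mechanism that schedules budget-constrained advertisers into the slots of one keyword. Their bidders maximize clicks, a choice made partly because of an impossibility theorem for profit maximizers [3]. They left multiple keywords open.

The general question is whether budgets, heterogeneous goods, dominant-strategy incentives and near-optimal outcomes are compatible. We show that they are, up to constant factors, for both kinds of bidder.

### 1.1 Profit maximizers

Let $N=\{1,\dots,n\}$ be the bidders. In a *general environment*, bidder $i$ has a finite set $\Omega_i$ of possible bundles, including an empty bundle $\emptyset$. The feasible allocations form a nonempty set $\mathcal F\subseteq\prod_i\Omega_i$ that is closed under replacing any bundle by $\emptyset$.

A *schedule* is a probability distribution on $\mathcal F$, and $X$ is the set of schedules. A schedule can be implemented by time sharing, as in [10], or by a lottery.

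Bidder $i$ has a private budget $B_i\in(0,\infty)$ and a private valuation $v_i:\Omega_i\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Write $v_i(x)$ for her average value under $x\in X$. A *profit maximizer* who pays $p$ has utility $v_i(x)-p$ if $p\le B_i$, and $-\infty$ otherwise. Following [8], define the *liquid welfare* and its optimum by

$$\mathrm{LW}(x)=\sum_i\min\{B_i,v_i(x)\},\qquad \mathrm{OPT}=\max_x\mathrm{LW}(x).$$

**Theorem 1.** *Every general environment has a mechanism for profit maximizers with the following properties.*

1. *Whatever the others report, reporting $(v_i,B_i)$ truthfully maximizes bidder $i$'s expected utility, and this maximum is nonnegative.*
2. *Every payment is nonnegative and never exceeds the reported budget.*
3. *The schedule $x$ is a deterministic function of the reports. Under truthful reports, $\mathrm{LW}(x)\ge\frac{16}{31}\mathrm{OPT}$.*

*If budgets are public, or merely cannot be overstated, the payments can also be made deterministic.*

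### 1.2 Value maximizers

A *polymatroid environment* consists of a finite set $E=E_1\sqcup\dots\sqcup E_n$ and a monotone submodular function $r$ with $r(\emptyset)=0$. The feasible allocations are

$$P=\{x\in\mathbb R_{\ge0}^E:\ x(K)\le r(K)\text{ for all }K\subseteq E\},\qquad x(K)=\sum_{e\in K}x_e .$$

Write $x_i$ for the restriction of $x$ to $E_i$, padded with zeros.

Bidder $i$ has a private type $(v_i,B_i,\lambda_i)$, where $v_i=(v_e)_{e\in E_i}\ge0$, $B_i\in(0,\infty)$ and $\lambda_i\in[0,1]$. Her value is $v_i\cdot x_i$, and LW and OPT are defined as before. An outcome $(x_i,p)$ is *affordable* if $p\le\min\{B_i,v_i\cdot x_i\}$. Her utility is $v_i\cdot x_i-\lambda_ip$ for an affordable outcome and $-\infty$ otherwise.

The case $\lambda_i=0$ is a *value maximizer*. A private return-on-spend target is handled by dividing her values by that target. The case $\lambda_i=1$ is a profit maximizer who rejects losses. OPT is the largest revenue of any outcome that is affordable to all bidders, the *first-best revenue*.

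For sponsored search, let $E_i=\{i\}\times\{\text{keywords}\}$, and let the slots of keyword $q$ receive $D_{q1}\ge D_{q2}\ge\cdots$ clicks. Put $r(K)=\sum_q\sum_{j\le|K_q|}D_{qj}$, where $K_q=\{i:(i,q)\in K\}$. By [10, Lemma 1], applied to each keyword, $P$ is the set of click vectors of feasible ad schedules. Bidder-specific click-through rates are absorbed into $v_i$. With one slot per keyword we get additive valuations over divisible goods.

**Theorem 2.** *Every polymatroid environment has a universally truthful mechanism, that is, a distribution over deterministic dominant-strategy mechanisms, that always gives truthful bidders affordable outcomes and has the following guarantees.*

1. *If all bidders are value maximizers, the expected revenue is at least $\mathrm{OPT}/34$.*
2. *For arbitrary private $\lambda_1,\dots,\lambda_n$, the expected liquid welfare is at least $\mathrm{OPT}/71$.*

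### 1.3 The best previous results

**Profit maximizers, one divisible good.** For linear values and public budgets, Dobzinski and Paes Leme [8] proved an upper bound of 2 and a lower bound of 4/3. They asked whether good truthful approximations exist for combinatorial auctions. Lu and Xiao [16] improved 2 to 1.618. They also obtained ratio 34 for private budgets and arbitrary monotone valuations.

**Profit maximizers, several goods.** Lu and Xiao [17] obtained a constant for additive valuations under a large-market assumption. For XOS valuations over $m$ items, Fotakis, Lotidis and Podimata [11] proved ratio $O(\log m)$ and stated $O(\sqrt{\log m})$. They obtained constants given a prior or a competitive-market assumption. The clinching auctions for multiple keywords [6, 12] assume public budgets and one private number per bidder.

**Value maximizers.** With all parameters private, Lu, Xu and Zhang [18] obtained revenue ratio 52 for one divisible good and a constant for unit-demand bidders. For additive bidders their constant needs a large-market assumption. Without it, they obtained $O(\sqrt n)$ with public values and budgets. Liu, Shen and Wang [15] obtained ratio 2 with private budgets and targets but public valuations.

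**Pacing.** Pacing equilibria of bid-maximizing pay-your-bid mechanisms have tight ratio 2 in very general environments [1]. That result takes the valuations as given.

**What is new.** To our knowledge, Theorem 1 is the first constant worst-case ratio for general valuations over heterogeneous goods, even with public budgets. Theorem 2 removes the large-market assumptions of [17] and [18] with a single mechanism, keeps the valuations private, and covers multiple slots. Its revenue ratio improves on [18] even for one good.

Theorem 1 applies the budget cap to the value of the schedule. For a lottery over indivisible goods this is the expected value, whereas [11] caps the realized value. Like VCG, and unlike [11], our mechanisms are defined by exact optimization, and we make no claim about running time. Both mechanisms may leave supply unsold, which is how they avoid the impossibility in [3].

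**Borrowed ideas.** We use partial allocation from Cole, Gkatzelis and Goel [5], and random payments that deter overstated budgets from Bhattacharya et al. [2]. We also use the first-price pacing program [7], bid perturbation [4] and random sampling [13]. The displacement prices of Section 4.2 are in the spirit of Kleinberg and Weinberg [14].

## 2. Proof of Theorem 1

The idea is to run VCG on the logarithm of "budget plus value". The externality is charged partly in money and partly in withheld allocation.

**Mechanism 1.** Let $\beta=3/4$. From the reports define

$$b_i=\beta B_i,\qquad f_i(z)=b_i\ln(1+z/b_i),$$

$$c_i(x)=\max_{x'\in X}\sum_{k\ne i}f_k(v_k(x'))-\sum_{k\ne i}f_k(v_k(x))\ \ge0 .$$

1. Choose $x^*\in X$ maximizing $\sum_if_i(v_i(x))$, and set $\alpha_i=e^{-c_i(x^*)/b_i}$.
2. Output the schedule obtained from $x^*$ by replacing each bidder $i$'s bundle by $\emptyset$, independently, with probability $1-\alpha_i$.
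3. Charge bidder $i$ the amount $B_i$ with probability $\beta(1-\alpha_i)$, and nothing otherwise.

The output belongs to $X$. It multiplies bidder $i$'s value for $x^*$ by $\alpha_i$, whatever her true valuation is. Her expected payment is $b_i(1-\alpha_i)$. Property 2 of the theorem is immediate.

### 2.1 Truthfulness

Fix $i$ and the other reports. This fixes the function $c=c_i$. Let $(v,B)$ be her true type and put $b=\beta B$. For $x\in X$ and $b'>0$ define

$$\Pi(x,b')=(b'+v(x))\,e^{-c(x)/b'}-b'.$$

If she reports budget $B'$ and step 1 selects $x$, her expected value minus payment is $\Pi(x,\beta B')$. Moreover,

$$\Pi(x,b)=b\exp\left(\frac{b\ln(1+v(x)/b)-c(x)}{b}\right)-b .$$

Under a truthful report, step 1 maximizes the numerator of this exponent. Her expected utility is then $\Pi^*=\max_x\Pi(x,b)$. Some $x$ has $c(x)=0$, so $\Pi^*\ge0$.

Now consider any report with budget $B'$. Let $x$ be the schedule selected in step 1, and put $b'=\beta B'$.

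*Case $B'\le B$.* Let $\pi=\Pi(x,b')$. If $\pi<0$ she does not gain. Otherwise $0\le\pi\le v(x)$, and

$$c(x)=b'\ln\frac{b'+v(x)}{b'+\pi}=\int_\pi^{v(x)}\frac{b'\,dz}{b'+z}\le\int_\pi^{v(x)}\frac{b\,dz}{b+z}=b\ln\frac{b+v(x)}{b+\pi}.$$

Rearranging gives $\pi\le\Pi(x,b)\le\Pi^*$.

*Case $B'>B$.* If $c(x)>0$, she is charged more than $B$ with positive probability, so her expected utility is $-\infty$. If $c(x)=0$, her utility is $v(x)=\Pi(x,b)\le\Pi^*$.

This proves property 1. Only the second case uses random payments. So if budgets cannot be overstated, we may charge $b_i(1-\alpha_i)$ deterministically.

### 2.2 Liquid welfare

Put $z_i=v_i(x^*)$ and $s_i=z_i/(b_i+z_i)\in[0,1)$. Then $f_i'(z_i)=1-s_i$ and $(1-s_i)z_i=b_is_i$. First-order optimality of $x^*$ says that

$$\sum_k(1-s_k)(v_k(x)-z_k)\le0\qquad\text{for all }x\in X. \tag{1}$$

Let $x'$ attain the maximum in the definition of $c_i$. By concavity and (1),

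$$c_i(x^*)\le\sum_{k\ne i}(1-s_k)(v_k(x')-z_k)\le(1-s_i)z_i=b_is_i .$$

For $s\in[0,1)$ we have $e^{-s}/(1-s)=\exp(s^2/2+s^3/3+\cdots)$. Hence bidder $i$ receives value

$$\alpha_iz_i\ge b_is_i\frac{e^{-s_i}}{1-s_i}\ge\frac34B_is_i\left(1+\frac{s_i^2}2+\frac{s_i^3}3\right). \tag{2}$$

Let $x^\circ$ attain OPT and put $o_i=\min\{B_i,v_i(x^\circ)\}$. By (1), $\sum_i(1-s_i)o_i\le\sum_ib_is_i$. Therefore

$$\frac45\,\mathrm{OPT}=\sum_i(1-s_i)o_i+\sum_i\Big(s_i-\frac15\Big)o_i\le\sum_iB_i\,\psi(s_i), \tag{3}$$

where $\psi(s)=\frac34s+\max\{0,s-\frac15\}$. We claim that for $s\in[0,1]$,

$$\psi(s)\le\frac{31}{20}\min\left\{1,\ \frac34s\Big(1+\frac{s^2}2+\frac{s^3}3\Big)\right\}. \tag{4}$$

The first bound holds because $\psi(s)\le\psi(1)=31/20$. The second is clear for $s\le1/5$. For $s\ge1/5$, multiplying by 160 turns it into $62s^4+93s^3-94s+32\ge0$. With $h=s-\frac12$, this polynomial equals

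$$h^2\Big(62s^2+155s+\frac{279}2\Big)+\frac{27}4h+\frac12\ \ge\ \frac{279}2h^2+\frac{27}4h+\frac12 .$$

The last quadratic has negative discriminant, so it is positive. This proves (4).

Combining (2), (3) and (4) gives

$$\frac45\,\mathrm{OPT}\le\frac{31}{20}\sum_i\min\{B_i,\alpha_iz_i\},$$

which is property 3. ∎

*Remark.* With private budgets, we may use step 3 with any probability $\varepsilon>0$ and charge the expected payments otherwise. The proof is unchanged. Under time sharing, all truthful bidders then have nonnegative realized utility with probability at least $1-\varepsilon$.

## 3. The pacing program

The rest of the paper proves Theorem 2. We use two standard facts about polymatroids [9]. Let $\omega\ge0$ be a weight vector.

- The function $\omega\cdot x$ is maximized over $P$ by the *greedy vector*. This vector lists the elements of positive weight in nonincreasing order of weight and gives $e$ the amount $r(K\cup\{e\})-r(K)$, where $K$ is the set of predecessors of $e$. All other elements get 0.
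- Every maximizer $x$ satisfies $x(F)=r(F)$ for each set $F=\{e:\omega_e\ge\theta\}$ with $\theta>0$.

For $B>0$ define

$$g_B(z)=\begin{cases}z,&0\le z\le B,\\ B+B\ln(z/B),&z\ge B.\end{cases}$$

This function is concave and continuously differentiable, with $g_B'(z)=\min\{1,B/z\}$. For $A\subseteq N$ let

$$G_A(x)=\sum_{k\in A}g_{B_k}(v_k\cdot x_k).$$

An *$A$-optimum* is a maximizer of $G_A$ over $P$ that vanishes on all elements of value zero and on all elements of bidders outside $A$. For an $A$-optimum $x$ and $k\in A$, define the *multiplier*

$$\mu_k^A=g'_{B_k}(v_k\cdot x_k)\in(0,1].$$

It does not depend on the choice of $x$, because each concave summand of $G_A$ is affine on the segment between two maximizers.

Fix an $N$-optimum $x^N$ and put

$$w_k=\mu_k^N\,v_k\cdot x_k^N=\min\{B_k,v_k\cdot x_k^N\},\qquad R=\sum_kw_k .$$

By first-order optimality, $x^N$ maximizes $\sum_k\mu_k^Nv_k\cdot x_k$ over $P$. For each $k$, either $w_k=B_k$ or $\mu_k^N=1$. So every $x\in P$ satisfies $\min\{B_k,v_k\cdot x_k\}\le w_k+\mu_k^Nv_k\cdot x_k$. Summing gives the known bound (see [1, 15])

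$$\mathrm{OPT}\le2R. \tag{5}$$

We need two monotonicity properties. The second says that lowering a bidder's budget shrinks her allocation in every coordinate.

**Lemma 3.** *Let $A\subseteq N$.*

*(a) For all $k\in A$, $\mu_k^A\le\mu_k^N$.*

*(b) There is an $A$-optimum $\hat x$ with the following property. For every $i\in A$ and $t\in(0,B_i]$, the instance with $B_i$ replaced by $t$ has an $A$-optimum $x'$ with $x_i'\le\hat x_i$ coordinatewise.*

*Proof.* We remove ties by perturbation. Fix $\varepsilon\in(0,1]$ and let $\xi_1,\dots,\xi_n$ be independent and uniform on $[1,1+\varepsilon]$. For $\mu\in\mathbb R_{\ge0}^N$, let $\gamma(\mu,\xi)$ be the greedy vector for the weights $\mu_k\xi_kv_e$, $e\in E_k$, with ties broken by a fixed order on $E$. Put

$$\bar x(\mu)=\mathbb E\,\gamma(\mu,\xi)\in P,\qquad \bar z_k(\mu)=\mathbb E[\xi_k\,v_k\cdot\gamma_k(\mu,\xi)].$$

These functions have the following property.

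> **(M)** If $\mu_k,\nu_k>0$ and $\nu_l/\nu_k\ge\mu_l/\mu_k$ for all $l\in N$, then $\bar x_k(\nu)\le\bar x_k(\mu)$ and $\bar z_k(\nu)\le\bar z_k(\mu)$.

Indeed, fix $\xi$ and an element of $E_k$ of positive value. Each of its predecessors under $\mu$ is still a predecessor under $\nu$. By submodularity its greedy amount can only fall.

Call $\mu$ a *fixed point for $A$* if it vanishes outside $A$ and $\mu_k=g'_{B_k}(\bar z_k(\mu))$ for all $k\in A$. Ties between positive weights of different bidders have probability zero, so $\bar z$ is continuous on the vectors with support $A$. It is also bounded. Brouwer's theorem on $[\eta,1]^A$, for small $\eta>0$, therefore gives a fixed point.

Let $\mu$ be a fixed point and let $x\in P$. Greedy optimality and $\xi_k\ge1$ give $\sum_k\mu_kv_k\cdot x_k\le\sum_k\mu_k\bar z_k(\mu)$. By concavity,

$$G_A(x)\le\sum_{k\in A}g_{B_k}(\bar z_k(\mu)).$$

Also $v_k\cdot\bar x_k(\mu)\le\bar z_k(\mu)\le(1+\varepsilon)v_k\cdot\bar x_k(\mu)$. Hence, as $\varepsilon\to0$, every limit point of $\bar x(\mu)$ is an $A$-optimum, and $\mu_k\to\mu_k^A$.

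(a) Let $\mu$ and $\nu$ be fixed points for $A$ and $N$ respectively. Choose $k\in A$ maximizing $\mu_k/\nu_k$. By (M), $\bar z_k(\nu)\le\bar z_k(\mu)$, so $\nu_k\ge\mu_k$. Thus the largest ratio is at most 1. Now let $\varepsilon\to0$.

(b) Let $\mu$ be a fixed point for $A$, and let $\nu$ be one after $B_i$ is replaced by $t$. Consider the ratios $\nu_k/\mu_k$ for $k\in A$.

If $k$ has the largest ratio, (M) gives $\bar z_k(\mu)\le\bar z_k(\nu)$. Since no budget has increased, $\nu_k\le g'_{B_k}(\bar z_k(\nu))\le\mu_k$. So all ratios are at most 1.

If some $k\ne i$ has the smallest ratio, (M) gives $\bar z_k(\nu)\le\bar z_k(\mu)$, so $\nu_k\ge\mu_k$. Then all ratios equal 1.

In every case, therefore, $i$ attains the smallest ratio, and (M) gives $\bar x_i(\nu)\le\bar x_i(\mu)$. Choose a sequence $\varepsilon\to0$ along which $\bar x(\mu)$ converges, and call the limit $\hat x$. This choice does not involve $i$ or $t$. For each pair $(i,t)$, let $x'$ be a limit point of $\bar x(\nu)$ along that sequence. ∎

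## 4. The mechanism for Theorem 2

**Mechanism 2.** Put each bidder in $S$ independently with probability $2/5$, and let $T=N\setminus S$. Independently of this choice:

- with probability $5/13$, run Auction I on $S$;
- with probability $8/13$, run Auction II on $T$, with prices computed from $S$.

All other bidders receive nothing and pay nothing.

In both auctions, a bidder faces a menu that does not depend on her report. She receives a best affordable option for her reported type. This gives dominant-strategy truthfulness for every outcome of the coins. Auction I will earn from bidders who face little competition, and Auction II from the rest.

### 4.1 Auction I: simultaneous menus

Let $A$ be the set of participants. For $i\in A$ and $x\in P$ define

$$c_i(x)=\max_{x'\in P}G_{A\setminus\{i\}}(x')-G_{A\setminus\{i\}}(x)\ \ge0 .$$

For $t>0$ put $\phi(c,t)=e^{-c/t}$. Put $\phi(0,0)=1$, and $\phi(c,0)=0$ for $c>0$. Bidder $i$'s menu is the following.

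> Choose any $x\in P$ and $t\ge0$. Pay $t$ and receive $\phi(c_i(x),t)\,x_i$.

The most value she can obtain for payment $t$ is

$$U_i^A(t)=\max_{x\in P}\ \phi(c_i(x),t)\,v_i\cdot x_i .$$

The maximand is upper semicontinuous in $(x,t)$ and nondecreasing in $t$. So the maximum is attained, and $U_i^A$ is upper semicontinuous and nondecreasing.

Call $t\ge0$ *affordable* if $t\le\min\{B_i,U_i^A(t)\}$. The affordable payments form a compact set containing 0. Let $t_i(A)$ be the largest maximizer of $U_i^A(t)-\lambda_it$ on this set. Bidder $i$ pays $t_i(A)$ and receives an option of value $U_i^A(t_i(A))$.

Different bidders generally choose different points $x$. The next lemma shows that their choices are nevertheless compatible.

**Lemma 4.** *Let $\hat x$ be as in Lemma 3(b). For every $i\in A$ and every affordable $t$, the maximum $U_i^A(t)$ is attained by some $x$ with $x_i\le\hat x_i$.*

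*Proof.* Write $U=U_i^A$. First suppose $t>0$. Let $H(z)=t+t\ln(z/t)$, with $H(0)=-\infty$. Then $H\le g_t$, with equality for $z\ge t$. Also

$$H(v_i\cdot x_i)-c_i(x)=t+t\ln\frac{\phi(c_i(x),t)\,v_i\cdot x_i}{t}. \tag{6}$$

So the maximizers of (6) are exactly the points attaining $U(t)$. The maximum of (6) is at least $t$, because $U(t)\ge t$.

Lemma 3(b) gives a maximizer $x'$ of $g_t(v_i\cdot x_i)-c_i(x)$ with $x_i'\le\hat x_i$. Since $g_t\ge H$, we have $g_t(v_i\cdot x_i')-c_i(x')\ge t$. As $c_i\ge0$, this forces $v_i\cdot x_i'\ge t$. Thus $H$ and $g_t$ agree at $v_i\cdot x_i'$, and $x'$ maximizes (6).

Now suppose $t=0$. If $U(0)=0$, take $x=0$. Otherwise every small $\tau>0$ is affordable. The first case gives points $x^\tau$ with $x_i^\tau\le\hat x_i$ and

$$e^{-c_i(x^\tau)/\tau}\,v_i\cdot x_i^\tau=U(\tau)\ge U(0)>0 .$$

Values are bounded on $P$, so $c_i(x^\tau)=O(\tau)$. Any limit point $x$ as $\tau\to0$ has $c_i(x)=0$, $v_i\cdot x_i\ge U(0)$ and $x_i\le\hat x_i$. ∎

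Auction I gives each bidder the option supplied by Lemma 4. The resulting allocation is at most $\hat x$ in every coordinate, so it lies in $P$. This holds for every profile of reports.

### 4.2 Auction II: displacement prices

For $x\in\mathbb R_{\ge0}^E$ define the *excess*

$$\delta(x)=\max_{K\subseteq E}\big(x(K)-r(K)\big).$$

It is continuous, nonnegative and nondecreasing, and it vanishes exactly on $P$. For $0\le x\le x'$ and $h\ge0$ it satisfies

$$\delta(x+h)-\delta(x)\ \le\ \delta(x'+h)-\delta(x')\ \le\ h(E). \tag{7}$$

The second inequality is clear. For the first, let $K$ attain $\delta(x+h)$ and let $K'$ attain $\delta(x')$. Comparing element by element,

$$(x+h)(K)+x'(K')\le x(K\cap K')+(x'+h)(K\cup K').$$

Now use $r(K)+r(K')\ge r(K\cap K')+r(K\cup K')$.

Choose an $S$-optimum $u$, using only the reports of $S$. Give each element $e\in E_k$ in the support of $u$ the *bid* $\mu_k^Sv_e>0$. List these elements as $e_1,\dots,e_m$, with bids $a_1\ge\dots\ge a_m$, and set $a_{m+1}=0$. Let $u^j$ be the restriction of $u$ to $\{e_1,\dots,e_j\}$, so $u^0=0$. For $y\in P$ define

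$$d_j(y)=\delta(y+u^j)-\delta(y+u^{j-1})\in[0,u_{e_j}],$$

$$Q(y)=\sum_{j=1}^ma_j\,d_j(y)=\sum_{j=1}^m(a_j-a_{j+1})\,\delta(y+u^j). \tag{8}$$

Here $d_j(y)$ measures how much of $e_j$ is displaced from $u$ by $y$, and $Q(y)$ prices this displacement at the sample's bids.

The function $Q$ is continuous and nondecreasing, with $Q(0)=0$. By (7) and (8) it is superadditive: $Q(y+y')\ge Q(y)+Q(y')$ whenever $y,y'\ge0$ and $y+y'\in P$.

The bidders of $T$ are served in index order. If $y^-$ has been sold before bidder $i$'s turn, her menu is the following.

> Choose $y_i\ge0$ supported on $E_i$ with $y^-+y_i\in P$. Pay $Q(y^-+y_i)-Q(y^-)$.

Among her affordable options of maximum utility, she receives one of maximum value. Such an option exists by compactness. Remaining ties are broken without reference to later bidders' reports.

The final allocation $y$ lies in $P$. The payments telescope, so the revenue is $Q(y)$.

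## 5. Analysis of Mechanism 2

Fix $S$. For $i\in T$ let

$$q_i=Q(x_i^N)$$

be the price of bidder $i$'s share of the full-market optimum. We show that Auction II collects these prices, except from bidders who exhaust their budgets. We then show that a bidder with small $q_i$ would do well in Auction I if she were added to $S$.

**Lemma 5.** *Let $y$ be the final allocation of Auction II. Let $T'$ be the set of bidders in $T$ who pay strictly less than their budgets. Then $\sum_{i\in T'}q_i\le Q(y)$.*

*Proof.* Call $e$ *saturated at $x$* if $e$ lies in a set attaining $\delta(x)$. If $e$ is saturated at $x$, adding any $\varepsilon>0$ to coordinate $e$ raises $\delta$ by exactly $\varepsilon$. If it is not, adding a small enough amount leaves $\delta$ unchanged.

By (7), an element saturated at $x$ is saturated at every $x'\ge x$. Adding one coordinate at a time, we obtain

$$\delta(x'+h)=\delta(x')+h(E) \tag{9}$$

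whenever $x'\ge x$ and $h\ge0$ is supported on elements saturated at $x$.

*Claim. If $i\in T'$, $e\in E_i$, $1\le j\le m$ and $v_e\ge a_j$, then $e$ is saturated at $y+u^{j-1}$.*

Suppose not, and let $y^+\le y$ be the total sold just after $i$'s turn. Then $e$ is unsaturated at $y^++u^l$ for every $l=0,\dots,j-1$.

Add a small $\varepsilon>0$ of $e$ to her purchase. The case $l=0$ shows that the total stays in $P$. By (8), her payment rises by at most $\varepsilon\sum_{l\ge j}(a_l-a_{l+1})=\varepsilon a_j$. Her value rises by $\varepsilon v_e\ge\varepsilon a_j>0$.

Her budget was slack, so the new option is affordable. It has larger value and, since $\lambda_i\le1$, no smaller utility. This contradicts the selection rule and proves the claim.

Now let $\tilde x=\sum_{i\in T'}x_i^N$. By superadditivity, $\sum_{i\in T'}q_i\le Q(\tilde x)$. It therefore suffices to prove $d_j(\tilde x)\le d_j(y)$ for each $j$.

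Fix $j$ and let

$$F=\bigcup_{k\in N}\{e\in E_k:\ \mu_k^Nv_e\ge a_j\}.$$

Since $x^N$ maximizes $\sum_k\mu_k^Nv_k\cdot x_k$, we have $x^N(F)=r(F)$. By Lemma 3(a), $e_1,\dots,e_j\in F$. For every $K\subseteq E$,

$$\tilde x(K\setminus F)\le x^N(K\cup F)-x^N(F)\le r(K\cup F)-r(F)\le r(K)-r(K\cap F).$$

So for $l\le j$, replacing $K$ by $K\cap F$ cannot decrease $(\tilde x+u^l)(K)-r(K)$. Let $h$ be the restriction of $\tilde x$ to $F$. We conclude that

$$\delta(\tilde x+u^l)=\delta(h+u^l)\qquad\text{for }l\le j. \tag{10}$$

Every $e$ in the support of $h$ belongs to a bidder in $T'$. It also has $v_e\ge a_j$, because multipliers are at most 1. By the claim it is saturated at $y+u^{j-1}$. Applying (9), (7) and (10) in turn gives

$$\begin{aligned}d_j(y)&=\delta(y+h+u^j)-\delta(y+h+u^{j-1})\\&\ge\delta(h+u^j)-\delta(h+u^{j-1})=d_j(\tilde x).\end{aligned}$$

This proves the lemma. ∎

**Lemma 6.** *For every $i\in T$ and $t>0$,*

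$$U_i^{S\cup\{i\}}(t)\ge\tfrac23\,w_i\,3^{-q_i/t}.$$

*Proof.* In this proof let $y=x_i^N$. Let $d$ be the vector with entry $d_j(y)$ at $e_j$ and zero elsewhere, so $0\le d\le u$.

Fix $K\subseteq E$. By (7) and telescoping,

$$d(K)\ge\sum_{j:\,e_j\in K}\Big(\delta(y+u^j|_K)-\delta(y+u^{j-1}|_K)\Big)=\delta(y+u|_K)\ge y(K)+u(K)-r(K).$$

Hence $y+u-d\in P$. By convexity,

$$x=\tfrac13u+\tfrac23(y+u-d)\in P .$$

We bound the loss to $S$ in moving from $u$ to $x$. For $k\in S$ write $z_k=v_k\cdot u_k$ and $v_k\cdot d_k=\theta_kz_k$, with $\theta_k\in[0,1]$. Then $v_k\cdot x_k=(1-\frac23\theta_k)z_k$.

For $0<z\le z_k$ we have $g'_{B_k}(z)=\min\{z,B_k\}/z\le\mu_k^Sz_k/z$. Integrating gives

$$g_{B_k}(z_k)-g_{B_k}(v_k\cdot x_k)\le\mu_k^Sz_k\ln\frac1{1-\frac23\theta_k}\le\mu_k^Sz_k\theta_k\ln3 .$$

The last step uses convexity of $\theta\mapsto-\ln(1-\frac23\theta)$ on $[0,1]$.

Now $\sum_{k\in S}\mu_k^Sz_k\theta_k=\sum_ja_jd_j(y)=q_i$. So in Auction I on $S\cup\{i\}$,

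$$c_i(x)=G_S(u)-G_S(x)\le q_i\ln3 .$$

Finally, $v_i\cdot x_i=\frac23v_i\cdot x_i^N\ge\frac23w_i$. The menu option $(x,t)$ gives the stated bound. ∎

For $i\in A$, let $\ell_i(A)=\min\{B_i,U_i^A(t_i(A))\}$. This is bidder $i$'s contribution to liquid welfare in Auction I on $A$.

**Lemma 7.** *Let $i\in T$.*

*(a) If $\lambda_i=0$, then $w_i\le5.2\,q_i+2.6\,t_i(S\cup\{i\})$.*

*(b) For every $\lambda_i$, $w_i\le12\,q_i+5\,\ell_i(S\cup\{i\})$.*

*Proof.* We may assume $w_i>0$. Write $U=U_i^{S\cup\{i\}}$ and recall that $w_i\le B_i$.

(a) Let $t=2w_i/(3\sqrt3)\le B_i$. If $q_i>t/2$, then $w_i<3\sqrt3\,q_i<5.2\,q_i$.

Otherwise Lemma 6 gives $U(t)\ge\frac23w_i3^{-1/2}=t$, so $t$ is affordable. Since $\lambda_i=0$ and $U$ is nondecreasing, $t_i(S\cup\{i\})$ is the largest affordable payment. It is therefore at least $t\ge w_i/2.6$.

(b) We may assume $q_i\le w_i/12$. For $t=w_i/4$, Lemma 6 gives

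$$U(t)-t\ge\Big(\tfrac23\cdot3^{-1/3}-\tfrac14\Big)w_i\ge\frac{w_i}5 .$$

So $t$ is affordable, and the option she receives has utility at least $w_i/5$. Its value is at least its utility, and $B_i\ge w_i$. Hence $\ell_i(S\cup\{i\})\ge w_i/5$. ∎

**Proof of Theorem 2.** Feasibility, affordability and universal truthfulness were established in Section 4. We prove the two guarantees together.

- For revenue, take $(\kappa,\kappa',\pi_i)=(5.2,\,2.6,\,t_i)$.
- For liquid welfare, take $(\kappa,\kappa',\pi_i)=(12,\,5,\,\ell_i)$.

Let $y$ be the allocation of Auction II. Each bidder in $T\setminus T'$ pays $B_i\ge w_i$ there, so $\sum_{i\in T\setminus T'}w_i\le Q(y)$. Applying Lemmas 7 and 5 to $T'$ gives, for every $S$,

$$\sum_{i\in T}w_i\le(\kappa+1)\,Q(y)+\kappa'\sum_{i\in T}\pi_i(S\cup\{i\}). \tag{11}$$

Put $Z_{\rm I}=\mathbb E\sum_{i\in S}\pi_i(S)$ and $Z_{\rm II}=\mathbb E\,Q(y)$. The set $S\cup\{i\}$ is independent of the event $i\in S$. Therefore

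$$\mathbb E\sum_{i\in T}\pi_i(S\cup\{i\})=\frac35\sum_{i\in N}\mathbb E\,\pi_i(S\cup\{i\})=\frac32Z_{\rm I}.$$

The numbers $w_i$ do not depend on $S$, so the left side of (11) has expectation $\frac35R$. Taking expectations in (11) and using (5),

$$\mathrm{OPT}\le2R\le\frac{10}3(\kappa+1)Z_{\rm II}+5\kappa'Z_{\rm I}\le\max\left\{\frac{65}{12}(\kappa+1),\,13\kappa'\right\}\left(\frac8{13}Z_{\rm II}+\frac5{13}Z_{\rm I}\right).$$

In the revenue case, the last factor is the expected revenue and the maximum is $33.8<34$.

In the welfare case, the last factor is at most the expected liquid welfare, because an affordable payment is at most $\min\{B_i,v_i\cdot y_i\}$. The maximum is $845/12<71$. ∎

## 6. Open problems

We do not claim that the constants are optimal. The lower bound of [8] is 4/3, which leaves a gap to 31/16. It also remains open whether Theorem 2 extends to arbitrary valuations, and whether its randomization is necessary.
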